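\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Renormalization of vacuum energy in nonlinear gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In linearized quantum gravity, the vacuum energy can be removed by subtracting
the Einstein equation averaged in a fiducial state. We extend this scheme to
strong fields by subtracting the action of a fiducial toroidal spacetime of
the same four-volume. We prove that a spacetime periodic in space and time is
flat if it obeys the null energy condition. As a result, the physical metric
satisfies the nonlinear Einstein equation with an exactly vanishing
cosmological constant, with no spacetime average and no free integration
constant left over. The cancellation survives local loop corrections to all
orders, including those from gravitons.
\end{abstract}
\vspace*{0.5cm}

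Quantum fluctuations give every field a vacuum energy, and gravity responds to
that energy as it would to a cosmological constant. The expected effect is
many orders of magnitude too large, and a cancellation imposed by hand must be
readjusted at each order of perturbation theory. The old cosmological-constant
problem is to find a mechanism that sets the total to zero \cite{weinberg}.
The new problem, that of explaining the small value actually observed, is not
our subject.

Nikoli\'c \cite{nik} proposed to subtract from the average Einstein equation
its average in a Lorentz invariant fiducial state. In linearized gravity, the
difference of the two average gravitational fields then obeys the Einstein
equation with no vacuum source. The argument stops at this order, because a
difference of two Einstein tensors is not the Einstein tensor of the
difference. Moreover, the subtracted field grows quadratically with distance,
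so it is weak only in a tiny region.

Several nonlinear mechanisms are known, but each leaves a residual cosmological
constant. In unimodular gravity it is a free integration constant
\cite{weinberg,ht}. In the double-universe model \cite{linde} and in related
global actions \cite{tseytlin} it is an average over spacetime. Vacuum-energy
sequestering \cite{seq} has been extended to graviton loops \cite{kp}, with a
residual determined by spacetime averages and by a free ratio of two fluxes.
The recent construction of \cite{kmp} cancels the matter loops and again leaves
a spacetime average. These residuals can be small and radiatively stable, but
they depend on boundary data or on the whole history of the universe.

In this letter we replace the fiducial state of \cite{nik} by a fiducial
spacetime, and show that the residual then vanishes identically. The relative
minus sign between two universes is taken from Linde \cite{linde}, and the
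volume constraint from unimodular gravity. The idea that closed universes may
drive the cosmological constant to zero goes back to the Euclidean arguments of
\cite{hc}. The new ingredients are the toroidal topology of the fiducial
spacetime and a rigidity theorem which forces it to be an empty, flat vacuum.

With signature $(-+++)$ and the reduced Planck mass set to one, the action of a
compact spacetime region $M$ is
\begin{equation}\label{I}
I[g,\phi;M]=\int_M d^4x\sqrt{-g}\left[\tfrac12R-\lambda
-\tfrac12D_\mu\phi\cdot D^\mu\phi-\tfrac14F_{\mu\nu}\cdot F^{\mu\nu}-V(\phi)\right].
\end{equation}
Here $\phi$ denotes any number of scalar fields. They may be coupled to gauge
fields of strength $F$, which we suppress in the arguments, and the dots are
positive-definite invariant products. The potential $V$ is smooth and gauge
invariant but otherwise arbitrary. It includes the bare cosmological constant
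and any constant vacuum energy. The number $\lambda$ is a variable of the
action.

The fiducial spacetime is the torus $\Omega=\mathbb R^4/\mathbb Z^4$, with
coordinates $(t,x)$. It carries a second copy $(f,\chi)$ of the metric and the
matter fields. These are smooth, and we require only that the surfaces
$t={\rm const}$ be spacelike and the vector $\partial_t$ timelike, which is an
open condition. Equivalently, they are periodic fields on $\mathbb R^4$, whose
action is taken over one cell. The total action is
\begin{equation}\label{S}
\mathcal A=I[g,\phi;M]-I[f,\chi;\Omega] ,
\end{equation}
with the same $\lambda$ in both terms. The two copies have no local
interaction, so the minus sign does not allow them to exchange energy. Varying
(\ref{S}) gives the usual matter equations, together with
\begin{align}
G[g]&=T[g,\phi]-\lambda g , \label{eM}\\
G[f]&=T[f,\chi]-\lambda f , \label{eF}\\
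{\rm Vol}(\Omega)&={\rm Vol}(M) , \label{eV}
\end{align}
where $G$ is the Einstein tensor and $T$ the energy-momentum tensor.

For a vector $k$ null with respect to $f$, Eq.~(\ref{eF}) gives
\begin{equation}\label{nec}
G(k,k)={\rm Ric}(k,k)=|D_k\chi|^2+|F(k,\cdot)|^2\geq0 .
\end{equation}
This null energy condition contains neither $\lambda$ nor $V$. Its consequence
is the following rigidity theorem, which we prove below.

{\em Let $f$ be a smooth Lorentzian metric on $\mathbb R^4$, invariant under
$\mathbb Z^4$, for which $\partial_t$ is timelike and the surfaces
$t={\rm const}$ are spacelike. If ${\rm Ric}(k,k)\geq0$ for all null $k$, then
$(\mathbb R^4,f)$ is isometric to Minkowski spacetime, and $\mathbb Z^4$ acts on
it by translations.}

Thus $G[f]=0$, and (\ref{nec}) vanishes for every null $k$. This gives $D\chi=0$
and $F=0$. The scalar equation then says that $\chi$ is, up to gauge, a
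critical point $\phi_0$ of $V$, and (\ref{eF}) reduces to
\begin{equation}\label{lam}
\lambda=-V(\phi_0) .
\end{equation}
Consequently, (\ref{eM}) becomes
\begin{equation}\label{main}
G[g]=T[g,\phi]-T[g,\phi_0] ,\qquad T[g,\phi_0]=-V(\phi_0)\,g .
\end{equation}
Conversely, any solution of (\ref{main}) and of the matter equations on $M$
gives a stationary point of (\ref{S}): we take for $\Omega$ a flat torus with
$\chi=\phi_0$, and choose its size to satisfy (\ref{eV}). Hence {\em the field
equations of (\ref{S}) on $M$ are exactly those of general relativity with zero
cosmological constant in the vacuum $\phi_0$, however large the vacuum energy
and however strong the gravitational field.}

The linearization of (\ref{main}) has the form of the subtracted equation of
\cite{nik}. But now $g$ is the metric in which matter actually moves, and the
Lorentz invariance of the fiducial vacuum is derived. The history of $M$ affects
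only the size of $\Omega$. We may therefore enlarge $M$ at will, or let it
undergo phase transitions, without changing (\ref{lam}) or (\ref{main}). If $V$
has several critical values, each gives a separate branch. For an isolated
vacuum, its branch is selected by restricting $\chi$ to an open neighborhood of
it.

We now turn to the proof of the theorem. Earlier results against periodic
universes \cite{tipler} use the strong energy condition. A positive
cosmological constant violates that condition, so they cannot determine
$\lambda$. Under the null energy condition, totally geodesic null hypersurfaces
are supplied by Galloway's splitting theorem \cite{gal}; for their recent use in
three-dimensional rigidity see \cite{glo}. That theorem needs null geodesic
completeness, which can fail on a Lorentzian torus and which we do not assume.
We construct such hypersurfaces directly, and then show that there are so many
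of them that the curvature must vanish.

We work on $\mathbb R^4$ and denote positive constants by $c$ and $C$. By
periodicity, curves with $|dx/dt|\leq c$ are timelike, and causal curves have
$|dx/dt|\leq C$. The spacetime is therefore globally hyperbolic, and the boundary
of a future set is a graph $t=w(x)$ over $\mathbb R^3$, with a uniform Lipschitz
constant. A smooth null graph has the normal $k=-\nabla(t-w)$, which satisfies
$f(k,\partial_t)=-1$. The area form of its cross sections is the contraction of
$k$ with $\sqrt{-f}\,d^3x$. Hence its expansion $\theta$ along $k$ is given by
\begin{equation}\label{E}
\sqrt{-f}\,\theta=E[w]\equiv
\partial_i\left[\sqrt{-f}\left(f^{ij}\partial_jw-f^{i0}\right)\right],
\end{equation}
where the metric is evaluated at $(w(x),x)$ before differentiation. Since
$\partial_t$ is timelike, $f^{ij}$ is positive definite and $E$ is uniformly
elliptic.

By a {\em wall} we mean a smooth graph over all of $\mathbb R^3$ that is null
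and totally geodesic. A wall has uniformly bounded gradient and satisfies an
equation $\partial_i\partial_jw=\Phi_{ij}(w,x,\partial w)$, with $\Phi_{ij}$
smooth and periodic in $(w,x)$. So two walls tangent at one point coincide, and
a sequence of walls meeting a fixed compact set has a subsequence converging
smoothly to a wall. A null geodesic not contained in a wall can cross it only
transversally, from below to above, and hence at most once.

We say that a wall has {\em direction} $n\neq0$ if $w(x+e)\geq w(x)$ for all
$e\in\mathbb Z^3$ with $n\cdot e>0$. Then $w(x')\geq w(x)-C$ whenever
$n\cdot(x'-x)$ is large enough. Since $t$ takes all real values along a null
generator of the wall, it follows that
\begin{equation}\label{proper}
w(x)\to\pm\infty\quad\mbox{uniformly as}\quad n\cdot x\to\pm\infty .
\end{equation}
In particular, walls whose directions are not positive multiples of each other
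are distinct. For integer $n$ we write
$\Gamma=\{e\in\mathbb Z^3:\,n\cdot e=0\}$.

The first step is to show that {\em for each integer $n\neq0$ there is a
$\Gamma$-invariant wall with direction $n$.} For $s\in[0,1]$, place light
sources at all the points $(s,e)$ with $e\in\mathbb Z^3$ and $n\cdot e\leq0$. Let
$t=a_s(x)$ be the boundary of their joint future. Then $a_s$ is nondecreasing
in $s$, and
\begin{equation}\label{mono}
a_1=a_0+1,\qquad a_s(x+e)\geq a_s(x)\quad\mbox{for }e\in\mathbb Z^3,\ n\cdot e\geq0 .
\end{equation}
Each point $z=(a_s(x),x)$ with $n\cdot x\geq1$ is the end of an achronal null
geodesic $\alpha(r)$, which starts at a source and lies in the graph. It crosses
the plane $n\cdot x=0$, where $a_s\leq s+C$, so its source has
$n\cdot e\geq-C$. Only finitely many sources modulo $\Gamma$ can thus occur. We
normalize the affine parameter $r$ by $r=0$ and $f(\dot\alpha,\partial_t)=-1$ at
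the source. At $z$ we put $r=\ell$ and $f(\dot\alpha,\partial_t)=-\nu$. By
compactness, $\ell\geq c$.

We need three estimates. The first uses support cones, as in the proof of the
area theorem \cite{cdgh}. By achronality, an interior point $p$ of $\alpha$ has
no conjugate point up to and including $z$. Its future light cone therefore has
a smooth sheet through $z$, which touches the graph from above. Taking $p$ at a
fixed small distance from $z$ shows that $a_s$ is uniformly semiconcave. By
Alexandrov's theorem \cite{eg}, $a_s$ is then twice differentiable almost
everywhere, and its distributional Hessian is a measure with nonpositive
singular part. So $E[a_s]$ is a measure whose positive part has a density $E^+$.
Now let $p$ approach the source. The Raychaudhuri equation and the null energy
condition bound the expansion of the cone along $\dot\alpha=\nu k$ by $2/\ell$
in the limit. By ellipticity,
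\begin{equation}\label{est1}
E^+\leq\frac{C}{\nu\ell}\qquad\mbox{for almost every }x .
\end{equation}

For the second estimate, move the source by $-\delta\,\partial_t$ and the point
$z$ by $-\kappa\delta\,\partial_t$, where $0<\kappa<1/\nu$. We can choose the
variation field $Y$ along $\alpha$ so that $f(Y,\dot\alpha)$ decreases linearly
from $1$ to $\kappa\nu$. The variation of $f(\dot\alpha,\dot\alpha)$ is then
$2(\kappa\nu-1)/\ell<0$, so the varied curve is timelike for small $\delta>0$.
This gives $a_{s-\delta}(x)\leq a_s(x)-\kappa\delta$, and hence
\begin{equation}\label{est2}
\partial_sa_s(x)\geq1/\nu
\end{equation}
wherever the derivative exists.

For the third, let $\mathcal B_L$ be the set reached from the sources with
$s\in[0,1]$ and $-C\leq n\cdot e\leq0$ by null geodesics with $r\leq L$ and no
interior conjugate points. Parametrize it by $s$, the initial direction and
$r$. The Jacobian is the area element of the light cone multiplied by
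$|f(\partial_s\alpha,\dot\alpha)|$, and the latter is conserved and equal to
one. By the Raychaudhuri equation the area element is at most $Cr^2$. Therefore
\begin{equation}\label{est3}
{\rm Vol}(\mathcal B_L/\Gamma)\leq CL^3 .
\end{equation}

If $\ell\leq L$, then $z\in\mathcal B_L$. So (\ref{est1}) and (\ref{est2}) give
$E^+\leq C[L^{-1}+1_{\mathcal B_L}(z)]\,\partial_sa_s$, where $1_{\mathcal B_L}$
is the indicator function. Integrating over $s$ and over the slab
$A_N=\{1\leq n\cdot x\leq N\}/\Gamma$, and using (\ref{mono}) and (\ref{est3}),
we find
\begin{equation}\label{est4}
\int_0^1ds\int_{A_N}E^+\,d^3x\leq C\left(N/L+L^3\right).
\end{equation}
With $L=N^{1/4}$, there is thus a value of $s$ for which the positive part of
$E[a_s]$ has mass $O(N^{3/4})$ on $A_N$. On the other hand, $E[a_s]$ is the
divergence of a bounded field. Its integral against a cutoff supported in $A_N$
and equal to one on $2\leq n\cdot x\leq N-1$ is therefore $O(1)$. So on this
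smaller slab the negative part also has mass $O(N^{3/4})$. It follows that on
some slab of width $N^{1/8}$ the total variation of $E[a_s]$ is $O(N^{-1/8})$.

We bring the middle of that piece of the graph near the origin by an element of
$\mathbb Z^4$, and let $N\to\infty$. A subsequence converges locally uniformly
to a Lipschitz function $w$ on $\mathbb R^3$. By semiconcavity the gradients
converge almost everywhere, so the graph of $w$ is null and $E[w]=0$ weakly.
The coefficients in (\ref{E}) are Lipschitz functions of $x$, so elliptic
regularity \cite{gt} and iteration show that $w$ is smooth. Since $\theta=0$,
the Raychaudhuri equation forces the shear to vanish. The graph is thus a wall,
and it inherits its direction and its $\Gamma$-invariance from (\ref{mono}).

The second step is to show that {\em every wall with an integer direction is
$\Gamma$-invariant.} Let $S$ and $\bar S$ be $\Gamma$-invariant walls with
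directions $n$ and $-n$, and let $W$ be any wall with direction $-n$. Along a
generator of $S$ we have $n\cdot x\to\pm\infty$ as $t\to\pm\infty$. By
(\ref{proper}), each generator crosses $W$ exactly once, and $t$ and $n\cdot x$
are bounded on $S\cap W$. In particular, $X=S\cap\bar S$ is a cross section of
$S$. It is a plane, and $X/\Gamma$ is a torus.

We label the generators of $S$ by points $y$ of $X$, and choose a
$\Gamma$-invariant affine parameter $v$ that vanishes on $X$. From now on
$k=\partial_v$. Because $S$ is totally geodesic, its induced metric
$\gamma_{ab}(y)$ is independent of $v$, and
\begin{equation}\label{conn}
\nabla_kk=0,\qquad\nabla_ak=\nabla_k\partial_a=\omega_ak,\qquad
\nabla_a\partial_b=D_a\partial_b+B_{ab}k ,
\end{equation}
where $D$ now denotes the Levi-Civita connection of $\gamma$. Commuting
derivatives gives
\begin{equation}\label{curv}
R(k,\partial_a)k=(\partial_v\omega_a)k,\qquad
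R(k,\partial_a)\partial_b=(\partial_vB_{ab}-D_a\omega_b-\omega_a\omega_b)k .
\end{equation}
Let $\bar k$ be the null vector orthogonal to the $\partial_a$ with
$f(k,\bar k)=-1$. Contraction yields the standard identities (see, e.g.,
\cite{mars})
\begin{gather}
G(k,k)=0,\qquad G(k,\partial_a)=\partial_v\omega_a , \nonumber\\
\rho\equiv G(k,\bar k)=K+\partial_vB-D^a\omega_a-\omega^a\omega_a , \label{ids}
\end{gather}
where $K$ is the Gauss curvature of $\gamma$ and $B=\gamma^{ab}B_{ab}$.

By the null energy condition, $k$ minimizes $G(k,k)$ on the null cone. Hence
$G(k,\partial_a)=0$, that is,
\begin{equation}\label{eig}
G(k,\cdot)=-\rho f(k,\cdot),\qquad\partial_v\omega_a=0 .
\end{equation}
We also have $\partial_v\rho=0$. To see this, extend $\rho$ arbitrarily off $S$,
extend $k$ as a null field, and put $P=G+\rho f$ and $Z^\mu=P^{\mu\nu}k_\nu$.
Since $Z$ vanishes on $S$, its divergence there is minus the derivative of
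$f(Z,k)=G(k,k)$ along $\bar k$. This is zero, because $G(k,k)$ has a minimum on
$S$. By the Bianchi identity, the same divergence equals
$\partial_v\rho+P^{\mu\nu}\nabla_\mu k_\nu$. The last term vanishes, because
both indices of $P^{\mu\nu}$ are tangent to $S$ and $S$ is totally geodesic.

It now follows from (\ref{ids}) that $\partial_vB$ is independent of $v$. The
intersection of $S$ with another wall is totally geodesic. By (\ref{conn}), a
section $v=u(y)$ is totally geodesic precisely when
\begin{equation}\label{cut}
D_aD_bu+\omega_aD_bu+\omega_bD_au+B_{ab}(y,u)=0 .
\end{equation}
Since $u=0$ is a solution, $B=b(y)v$ for some function $b$. The trace of
(\ref{cut}) is therefore a linear equation with $\Gamma$-invariant coefficients,
\begin{equation}\label{lin}
D^aD_au+2\omega^aD_au+bu=0 .
\end{equation}
The translate of $\bar S$ by one period in $t$ gives a positive
$\Gamma$-invariant solution $u_0$. For any solution $u$, the ratio
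$\beta=u/u_0$ then satisfies an elliptic equation with no zeroth-order term, and
so obeys the strong maximum principle.

For the section $S\cap W$ the function $\beta$ is bounded, because this section
is relatively compact modulo $\Gamma$. Suppose that, for some $e\in\Gamma$, the
difference $\beta(y+e)-\beta(y)$ has a positive supremum. A limit of translates
of $\beta$ is then a bounded solution for which this supremum is attained. By
the maximum principle its difference is a positive constant, which contradicts
boundedness. Applying this to $e$ and to $-e$ shows that $\beta$ is
$\Gamma$-invariant, and hence constant. The wall $W$ is determined by $S\cap W$,
since its normal there is the second null normal of that surface. So $W$ is
$\Gamma$-invariant, as claimed. We also see that two walls with direction $-n$
coincide if they meet at a point of $S$.

The third step is to show that {\em through every point $q=(t_0,x_0)$ there
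passes a wall with any given integer direction $n$.} We use limits of
translates, in the manner of \cite{moser}. Fix a nonzero $e\in\Gamma$, and let
$w_j$ be a wall with direction $jn+e$. By (\ref{proper}),
$w_j(x_0+me)\to\pm\infty$ as $m\to\pm\infty$. After translating $w_j$ by an
integer multiple of $e$, we may assume that
\begin{equation}\label{sand}
w_j(x_0)\leq t_0\leq w_j(x_0+e) .
\end{equation}
As $j\to\infty$, a subsequence converges to a wall $w$ with direction $n$. By
the second step $w(x_0+e)=w(x_0)$, so this wall contains $q$. Since $S$ can now
be chosen through any point, two walls with the same integer direction are
either disjoint or equal.

The last step is to determine the curvature at $q$. Infinitely many distinct
walls pass through $q$, so they have infinitely many distinct normals. By
(\ref{curv}) and (\ref{ids}), each normal is a principal null direction of the
Weyl tensor. A nonzero Weyl tensor has at most four of these, so the Weyl tensor
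vanishes. By (\ref{eig}), each normal is also an eigenvector of $G$. Distinct
null directions are not orthogonal, so the eigenvalues are all equal. To
conclude that $G$ is proportional to $f$, we must show that the normals span the
tangent space.

Take $S$ and $\bar S$ through $q$ with directions $\pm(1,0,0)$. Take also $W_2$
and $W_3$ through $q$ with directions $(-m,1,0)$ and $(-m,0,1)$. On $S$ we have
$|t|\leq C(1+|x^1|)$. So along each generator $|x^2|+|x^3|\leq C|x^1|+{\rm const}$,
with $C$ independent of the generator. For large $m$, Eq.~(\ref{proper}) then
shows that every generator crosses $W_2$ and $W_3$. We obtain solutions $u_2$ and
$u_3$ of (\ref{cut}) on all of $X$, both vanishing at $q$. Where $u_i=0$ we have
$Du_i\neq0$, since otherwise $W_i$ would be tangent to $\bar S$. The zero sets
$W_i\cap X$ are therefore properly embedded curves, and they are geodesics of
$X$.

If $Du_2$ and $Du_3$ were parallel at $q$, the two geodesics through $q$ would
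coincide. Now $t$ and $x^1$ are bounded on $X$, and by (\ref{proper}) $x^i$ is
bounded on $W_i\cap X$. The common geodesic would thus be a closed curve,
bounding a disk in $X$. The maximum principle for $u_2/u_0$ would give $u_2=0$
on the disk, contradicting $Du_2\neq0$. So $Du_2$ and $Du_3$ are independent at
$q$. The four normals at $q$ are $k$, $\bar k$ and
$\bar k+Du_i+\frac12|Du_i|^2k$ for $i=2,3$, and they span the tangent space.

Hence $f$ is a conformally flat Einstein metric, so it has constant curvature.
The totally geodesic torus $X/\Gamma$ has the same constant curvature, which is
zero by the Gauss--Bonnet theorem. Compact flat Lorentzian manifolds are
geodesically complete \cite{carriere}, so $(\mathbb R^4,f)$ is Minkowski
spacetime and the walls are null hyperplanes. An element of $\mathbb Z^4$ maps
a wall of integer direction to a wall with the same direction, and therefore to
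a parallel hyperplane. Its linear part is thus a proper orthochronous Lorentz
transformation fixing more than two null directions, which is the identity. This
completes the proof.

So far, the vacuum energy has been a constant in $V$. Graviton loops need more
care, because their contribution depends on $\lambda$ itself, and because loop
corrections need not respect (\ref{nec}). In the spirit of \cite{kp}, we
describe the loops by a local effective Lagrangian, and we use the same one for
$M$ and for $\Omega$:
\begin{equation}\label{Leff}
\mathcal L=\mathcal L_0+\hbar\mathcal L_1+\hbar^2\mathcal L_2+\cdots,\qquad
\mathcal L_0=\tfrac12R-\lambda-\tfrac12\partial_\mu\phi\cdot\partial^\mu\phi-V(\phi).
\end{equation}
Here $\phi$ stands for the scalar order parameters, while fermions and gauge
fields appear only in loops. Each $\mathcal L_j$ is an arbitrary covariant
polynomial in the curvature, its covariant derivatives and those of $\phi$, with
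coefficients depending smoothly on $\phi$ and $\lambda$. For a flat metric and
constant $\phi$ we write $\mathcal L=-U(\phi,\lambda)$. Thus
$U=\lambda+V+O(\hbar)$ is the full vacuum energy.

Let $\phi_0$ be a critical point of $V$ with invertible Hessian $V''$. The
equations
\begin{equation}\label{U}
U(\phi_*,\lambda_*)=0,\qquad\partial_\phi U(\phi_*,\lambda_*)=0
\end{equation}
have a unique solution in formal powers of $\hbar$ starting at
$(\phi_0,-V(\phi_0))$. Indeed, their Jacobian there is block triangular, with
blocks $1$ and $V''$. For constant $f$ and $\chi$, the field equations on
$\Omega$ are just (\ref{U}). We now show that every formal solution on $\Omega$
with $\chi=\phi_0+O(\hbar)$ is of this kind, up to a formal diffeomorphism.

At order $\hbar^0$ the rigidity theorem applies. We can therefore choose
coordinates in which $f=\eta+O(\hbar)$, with $\eta$ the Minkowski metric, and in
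which all fields are periodic under a lattice of translations. Write
\begin{equation}\label{split}
f=\bar f+\hbar^mh+O(\hbar^{m+1}),\qquad\chi=\bar\chi+\hbar^m\sigma+O(\hbar^{m+1}),
\end{equation}
where $m\geq1$, the series $\bar f$ and $\bar\chi$ are the averages over a cell,
and the remaining terms have zero average. The nonconstant part of the equations
at order $\hbar^m$ says that $h$ solves the linearized vacuum Einstein equation
and that $(\Box-V'')\sigma=0$. A Fourier mode of $h$ with wave vector $p$ is pure
gauge if $p^2\neq0$. If $p^2=0$, it is pure gauge plus a spatial
transverse-traceless tensor. The gauge parts can be removed by a smooth periodic
vector field, with no small denominators: we use the temporal gauge for
$|p_0|\geq|\vec p\,|/2$ and the harmonic gauge otherwise.

The averaged metric equation is obtained by varying the averaged Lagrangian
density with respect to $\bar f$. Terms linear in the nonconstant fields average
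to zero, so this density is
\begin{equation}\label{avg}
-\sqrt{-\bar f}\left[U(\bar\chi,\lambda)+\hbar^{2m}\left\langle
\tfrac18\partial_\mu h_{\alpha\beta}\partial^\mu h^{\alpha\beta}
+\tfrac12\partial_\mu\sigma\cdot\partial^\mu\sigma
+\tfrac12\sigma\cdot V''\sigma+\cdots\right\rangle\right]+O(\hbar^{2m+1}).
\end{equation}
Indices are raised with $\bar f$. The omitted terms are bilinear in the trace
and the divergence of $h$, and do not contribute to the variation. Using the
linearized equations, we obtain
\begin{equation}\label{taub}
U(\bar\chi,\lambda)\,\bar f_{\mu\nu}=\hbar^{2m}\left\langle
\tfrac14\partial_\mu h_{\alpha\beta}\,\partial_\nu h^{\alpha\beta}
+\partial_\mu\sigma\cdot\partial_\nu\sigma\right\rangle+O(\hbar^{2m+1}).
\end{equation}
This is a second-order condition of the type found in \cite{bd}. It shows that
$U=O(\hbar^{2m})$, and that the bracket is a multiple of $\eta_{\mu\nu}$. But the
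bracket is positive semidefinite, while $\eta_{\mu\nu}$ is indefinite. So the
bracket vanishes, and $h=\sigma=0$. By induction on $m$, the fields are constant
to all orders, and therefore $\chi=\phi_*$ and $\lambda=\lambda_*$.

The remaining equation, obtained by varying $\lambda$, is
\begin{equation}\label{vol}
{\rm Vol}(\Omega)=-\frac{1}{\partial_\lambda U}\,\frac{\partial}{\partial\lambda}
\int_Md^4x\sqrt{-g}\,\mathcal L={\rm Vol}(M)+O(\hbar).
\end{equation}
It is solved by rescaling $\bar f$ and puts no condition on $M$. The fields on
$M$ thus obey the equations of $\mathcal L$ at $\lambda=\lambda_*$. By (\ref{U}),
these are solved by Minkowski spacetime with $\phi=\phi_*$. Hence {\em the
effective cosmological constant vanishes to all orders in $\hbar$, whatever the
local corrections from matter and graviton loops.} Only the unobservable
quantities $\lambda$ and ${\rm Vol}(\Omega)$ adjust to the vacuum energy.

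This does not conflict with Weinberg's no-go theorem \cite{weinberg}. There, a
field that adjusts $U$ to zero must also make $U$ stationary, which is one
condition too many. Here the equation for $\lambda$ is (\ref{vol}), and it does
not require $\partial_\lambda U=0$.

The topology of $\Omega$ is essential. On $S^1\times S^3$, two scalar fields of
mass $\mu$ rotating with frequency $\mu$ in field space act as dust. They support
an Einstein static universe with any positive cosmological constant. Positivity
matters as well, since with ghosts an oscillating metric can carry a cosmological
constant and still be flat on average \cite{hh}.

The result has definite limits. The fiducial spacetime is a postulate, and
(\ref{S}) contains one global variable, as does fixed-volume unimodular gravity.
The classical statement is nonperturbative, but the quantum one concerns formal
series for a local effective Lagrangian. We have not treated nonlocal terms, such
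as the Casimir energy that would arise if the quantum fluctuations on $\Omega$
were also made periodic. Finally, the observed dark energy must come from a state
other than the fiducial vacuum, for example a rolling field or a metastable
vacuum. Equation (\ref{main}) allows both, but explains the size of neither.

In summary, the subtraction of a fiducial vacuum extends from linearized gravity
to the full Einstein equation when it is performed in the action, with a toroidal
fiducial spacetime of the same four-volume. The null energy condition forces that
spacetime to be flat. This fixes the cosmological constant at zero for
gravitational fields of any strength, independently of the history of the
universe and to all orders in local loop corrections.

\end{document}
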